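\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\ho}{h_\Omega}
\newcommand{\pt}{\tilde p}
\newcommand{\ls}{\lesssim}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[The Cwikel--Lieb--Rozenblum bound on H\"older domains]{A short proof of the Cwikel--Lieb--Rozenblum bound for Neumann Schr\"odinger operators on H\"older domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 35P20}
\keywords{Neumann Laplacian, H\"older domains, Cwikel--Lieb--Rozenblum inequality, Hardy's inequality}

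\begin{document}

\begin{abstract}
We give a short proof of Dietze's semiclassical bound on the number of negative eigenvalues of a Neumann Schr\"odinger operator on a H\"older domain. A change of variables and a one-dimensional integral transform reduce it to the classical bound on a cube. The argument works for all H\"older exponents and needs a weaker norm of the potential. For $L^q$ potentials it gives the optimal range of $q$, up to the endpoint.
\end{abstract}

\maketitle

\section{Introduction}

For a potential $V\le0$ on a domain $\om\subset\R^d$, counting states in phase space predicts that $-\Delta+\lambda V$ has about
\begin{equation}\label{eq:phase}
(2\pi)^{-d}|B_1(0)|\,\lambda^{\frac d2}\int_\om|V|^{\frac d2}
\end{equation}
negative eigenvalues when $\lambda$ is large. The inequality of Cwikel, Lieb and Rozenblum \cite{Cw,Li,Ro} for $d\ge3$ and that of Solomyak \cite{So} for $d=2$ give upper bounds of this order. They also hold for the Neumann Laplacian $-\Delta^N_\om$ if $\om$ is a Lipschitz domain.

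A rougher boundary can carry many more Neumann bound states. For constant $V$, Netrusov and Safarov \cite{NS} proved that \eqref{eq:phase} is correct on all $\ga$-H\"older domains precisely when $\ga>\frac{d-1}{d}$. Dietze \cite{D} showed that even in this range it can fail for $V\in L^{d/2}(\om)$, and proved a bound of order $\lambda^{d/2}$ in terms of a weighted norm of $V$. Her proof, which is reviewed in \cite{D2}, is the only one we know of. The purpose of this paper is to give a simpler one.

\subsection{Main results}
Let $d\ge2$ and let $\om\subset(0,1)^d$ be a $\ga$-H\"older domain with parameters $c,\ho,L$ (Definition \ref{de:domain}). Up to translation and scaling, this covers all bounded H\"older domains. As in \cite{D}, we use the norms
\begin{equation}\label{eq:norm}
\|V\|_{p,\sigma}:=\|V\|_{*,\om}+\Big(\int_{\om_\partial}h^{-\sigma}|V|^p\Big)^{\frac1p}.
\end{equation}
Here $\om_\partial$ is the union of the boundary charts, $h$ is the vertical distance to the boundary, and $\|\cdot\|_{*,\om}$ is the $L^{d/2}$ norm if $d\ge3$ and Solomyak's Orlicz norm if $d=2$; see Section \ref{s:prelim}. We write $N(\cdot)$ for the dimension of the negative spectral subspace. The following statement comprises \cite[Theorems 1.2 and 1.4, Corollary 1.5]{D}.

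\begin{theorem}[Dietze's Cwikel--Lieb--Rozenblum type bound]\label{th:dietze}
Let $\ga\in[\frac{d-1}{d},1)$ and put
\[
\mu:=\frac{d-1}{\ga}+1,\qquad \pt:=\frac{\mu^2}{2d},\qquad \beta:=\frac{\mu(\mu^2-d^2)}{d(d+1)}.
\]
There is $C=C(d,\ga,c,\ho,L)$ such that every measurable $V\le0$ with $\|V\|_{\pt,\beta}<\infty$ satisfies
\begin{equation}\label{eq:dietze}
N(-\Delta^N_\om+V)\le C\Big(1+\|V\|_{\pt,\beta}^{\frac d2}\Big).
\end{equation}
If $\ga\ge\frac{2(d-1)}{2d-1}$, then $\beta<1$, and \eqref{eq:dietze} holds with $\|V\|_{L^q(\om)}$ in place of $\|V\|_{\pt,\beta}$ for every $q>\pt/(1-\beta)$, with $C$ depending also on $q$. The threshold $\pt/(1-\beta)$ tends to $\frac d2$ as $\ga\to1$.
\end{theorem}

We obtain Theorem \ref{th:dietze} by H\"older's inequality from a stronger bound, which is what our argument gives directly. Let
\[
\alpha_p:=(2p-1)\Big(\frac1\ga-1\Big),\qquad \alpha:=\alpha_{d/2}=(d-1)\Big(\frac1\ga-1\Big).
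\]

\begin{theorem}[Bound with a weaker norm]\label{th:main}
Let $\ga\in(0,1]$ and let $p\in(1,\infty)$ with $p\ge\frac d2$. Let $V\le0$ be measurable with $\|V\|_{p,\alpha_p}<\infty$. Then the form $\int_\om(|\nabla u|^2+V|u|^2)$ is closed and bounded from below on $H^1(\om)$, and the associated self-adjoint operator satisfies
\begin{equation}\label{eq:main}
N(-\Delta^N_\om+V)\le C\Big(1+\|V\|_{p,\alpha_p}^{\frac d2}\Big),\qquad C=C(d,\ga,c,\ho,L,p).
\end{equation}
\end{theorem}

For $d\ge3$ the exponent $p=\frac d2$ is allowed, so the roughness of the boundary costs only the weight $h^{-\alpha}$ in the semiclassical integral.

\begin{corollary}[$L^q$ potentials]\label{co:lq}
Let $\ga\in(\frac{d-1}{d},1]$, so that $\alpha<1$, and let $q>q_*:=\frac{d}{2(1-\alpha)}$. Then $\|\cdot\|_{p,\alpha_p}\le C\|\cdot\|_{L^q(\om)}$ for some $p>\frac d2$ and some $C=C(d,\ga,c,\ho,L,q)$. In particular, \eqref{eq:main} holds with $\|V\|_{L^q(\om)}$ in place of $\|V\|_{p,\alpha_p}$.
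\end{corollary}

For $\frac{d-1}{d}<\ga<1$ the threshold $q_*$ cannot be lowered. Indeed, for $\eps<\alpha$ close to $\alpha$, the example in \cite[Section 7]{D} has $\limsup_{\lambda\to\infty}\lambda^{-d/2}N(-\Delta^N_\om+\lambda V)=\infty$, and its potential lies in $L^q$ for all $q<\frac{d}{2(1-\eps)}$. We make no claim for $q=q_*$.

\begin{corollary}[Weyl's law]\label{co:weyl}
For $V$ as in Theorem \ref{th:main}, the number $N(-\Delta^N_\om+\lambda V)$ equals \eqref{eq:phase} up to an error $o(\lambda^{d/2})$ as $\lambda\to\infty$.
\end{corollary}

\subsection{Main ingredients of Theorem \ref{th:main}}\label{ss:ingredients}
The proof in \cite{D} rebuilds Rozenblum's method near a H\"older boundary. It uses anisotropic domains chosen according to $V$, a Poincar\'e--Sobolev inequality and a Besicovitch-type theorem for these domains, and a weighted count of them. We need none of these steps. We quote only Hardy's inequality in one dimension and the classical eigenvalue bound on a cube, and we transport the latter to the boundary in two steps.

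First, mollifying the boundary graph at scale $s$ and lowering it by a multiple of $s^\ga$ parametrises a piece of $\om$ by a cube $Q=Q'\times(0,r)$. In the new variables the kinetic energy controls $\int_Q s^{2b}|\nabla w|^2$, where $b=\frac{1-\ga}{2}$.

Second, we remove the weight. The obvious substitution $s^bw$ fails for $\ga<1$, because its derivative contains the term $bs^{b-1}w$, which is not square integrable even for $w=1$. This term cancels if we use instead
\begin{equation}\label{eq:psi}
\psi(x',s):=s^bw(x',s)+b\int_s^r t^{b-1}w(x',t)\dd t .
\end{equation}
Then $\psi\in H^1(Q)$, and the only price is an average of the potential in the variable $s$, which Hardy's inequality controls.

The first step adapts the flattening map for Lipschitz graphs associated with Ne\v cas, Dahlberg, Kenig and Stein; see \cite{Da}. Transporting spectral bounds by a change of variables is also well established, see \cite{GN} for counting functions and \cite{GU} for Neumann eigenvalues. For $d\ge3$ the second step implies a power-weighted Sobolev inequality of the kind due to Maz'ya \cite[Section 2.1]{Ma}. We have not seen \eqref{eq:psi} used for eigenvalue bounds. Its advantage is that it is linear, and so carries over subspaces of finite codimension.

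To use this, for an open set $D$ and a measurable $W\ge0$ we let $n(D,W)\in\N_0\cup\{\infty\}$ be the least codimension of a linear subspace of $H^1(D)$ on which
\[
\int_D W|u|^2\le\int_D|\nabla u|^2 .
\]
The two steps above lead to the first of the following lemmas. The second is routine.

\begin{lemma}[Local bounds]\label{le:local}
Let $\ga$ and $p$ be as in Theorem \ref{th:main}. Then $\om$ is the union of open sets $D_1,\dots,D_M$ with $M\le C$ such that, for all $j$ and all measurable $W\ge0$,
\[
n(D_j,W)\le C\Big(1+\|W\|_{p,\alpha_p}^{\frac d2}\Big).
\]
Here $C=C(d,\ga,c,\ho,L,p)$, and the sets $D_j$ do not depend on $W$.
\end{lemma}

\begin{lemma}[Self-adjointness]\label{le:form}
Let $0\le W\in L^1(\om)$ and suppose that $n(\om,\lambda W)<\infty$ for all $\lambda>0$. Then $\int_\om(|\nabla u|^2-W|u|^2)$ is closed and bounded from below on $H^1(\om)$, and $N(-\Delta^N_\om-W)\le n(\om,W)$.
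\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}, assuming the lemmas]
Let $W:=-V$, which is integrable by \eqref{eq:star} below. If $u\in H^1(\om)$ satisfies $M\int_{D_j}W|u|^2\le\int_{D_j}|\nabla u|^2$ for every $j$, then summing over $j$ gives $\int_\om W|u|^2\le\int_\om|\nabla u|^2$. Hence
\[
n(\om,W)\le\sum_{j=1}^M n(D_j,MW)\le CM\Big(1+M^{\frac d2}\|W\|_{p,\alpha_p}^{\frac d2}\Big).
\]
The same holds for every positive multiple of $W$, so Lemma \ref{le:form} applies.
\end{proof}

\noindent\textbf{Structure of the paper.}
Section \ref{s:prelim} contains the definitions and the two quoted inequalities. The core of the proof is Section \ref{s:patch}. In Section \ref{s:concl} we prove Lemmas \ref{le:local} and \ref{le:form} and deduce Theorem \ref{th:dietze} and Corollary \ref{co:lq}. Section \ref{s:weyl} treats Weyl's law.

\medskip
\noindent\textbf{Notation.}
Constants implicit in $\ls$ and $\sim$ depend only on $d,\ga,c,\ho,L$ and on the exponents in the statement at hand. Points are written $x=(x',x_d)\in\R^{d-1}\times\R$, and $\nabla'$ is the gradient in $x'$. All cubes are open.

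\section{Preliminaries}\label{s:prelim}

\subsection{H\"older domains}
We keep those conditions of \cite[Definition 2.1]{D} that we need.

\begin{definition}\label{de:domain}
Let $\ga\in(0,1]$, $c>0$, $\ho\in(0,1)$ and $L\in\N$. A nonempty open set $\om\subset(0,1)^d$ is a \emph{$\ga$-H\"older domain with parameters $c,\ho,L$} if for $l=1,\dots,L$ there are Cartesian coordinates, an open set $\omega_l\subset\R^{d-1}$ and a function $f_l:\omega_l\to(3\ho,\infty)$ with $|f_l(x')-f_l(y')|\le c|x'-y'|^\ga$, such that the following holds.
\begin{enumerate}[(i)]
\item The graph of $f_l$ has an open neighbourhood\footnote{That $O_l$ contains the graph is implicit in \cite{D}, where it is used in the proof of Lemma 2.3. It matters only for the uniformity of the constants. Without it, compactness still gives the cover in Section \ref{ss:cover}, with the number and size of the pieces depending on the charts.} $O_l$ with
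\[
O_l\cap\om=\om_l:=\{x\mid x'\in\omega_l,\ 0<x_d<f_l(x')\}.
\]
\item Every $y\in\partial\om$ lies on the graph of some $f_l$ with $\dist(y',\partial\omega_l)\ge2\ho$.
\end{enumerate}
We put $h_l(x):=f_l(x')-x_d$ on $\om_l$, and $h(x):=\min\{h_l(x)\mid x\in\om_l\}$ on $\om_\partial:=\bigcup_l\om_l$.
\end{definition}

Since $\om\subset(0,1)^d$, both $h_l$ and the diameter of $\omega_l$ are at most $\sqrt d$.

For a bounded open set $D$, let $\|W\|_{*,D}:=\|W\|_{L^{d/2}(D)}$ if $d\ge3$, and
\[
\|W\|_{*,D}:=\sup\Big\{\int_D|Wg|\ \Big|\ \int_D\big(e^{|g|}-1-|g|\big)\le|D|\Big\}\qquad\text{if }d=2.
\]
The latter is the norm $\|W\|_{\mathcal B,D}$ of \cite{D,FL}. In both cases the norm increases with $D$. For $|D|\le1$ and $p\in(1,\infty)$ with $p\ge\frac d2$ we have
\begin{equation}\label{eq:star}
\|W\|_{L^1(D)}\le\|W\|_{*,D}\ls\|W\|_{L^p(D)}.
\end{equation}
For $d\ge3$ this is H\"older's inequality. For $d=2$, note that $g=1$ is admissible and that every admissible $g$ has $\|g\|_{L^{p/(p-1)}(D)}\ls1$.

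\subsection{Two classical inequalities}
Let $Q\subset\R^d$ be a cube and let $W\ge0$ with $\|W\|_{*,Q}<\infty$. Then $-\Delta^N_Q-W$ has form domain $H^1(Q)$, and
\begin{equation}\label{eq:cube}
n(Q,W)=N(-\Delta^N_Q-W)\le C_d\Big(1+\|W\|_{*,Q}^{\frac d2}\Big).
\end{equation}
The equality is the min-max principle. For $d\ge3$ the inequality is the Neumann version of the Cwikel--Lieb--Rozenblum bound \cite[Corollary 4.37]{FLW}. For $d=2$ it is due to Solomyak \cite{So}, see \cite[(1.2)]{FL}. By scaling, $C_d$ does not depend on $Q$.

On a cube $Q=Q'\times(0,r)$, consider the averaging operator and its adjoint,
\[
(Ag)(x',s):=\frac1s\int_0^s g(x',t)\dd t,\qquad (A^*g)(x',s):=\int_s^r g(x',t)\,\frac{\mathrm dt}{t}.
\]
Hardy's inequality \cite[Theorem 327]{HLP}, applied for each $x'$, says that
\begin{equation}\label{eq:hardy}
\|Ag\|_{L^p(Q)}\le\frac{p}{p-1}\|g\|_{L^p(Q)}\qquad(1<p<\infty).
\end{equation}
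In particular $A^*$ has norm at most $2$ on $L^2(Q)$.

\section{Estimates for boundary patches}\label{s:patch}

\subsection{Flattening the boundary}
Let $\tilde\omega_l:=\{x'\in\omega_l\mid\dist(x',\partial\omega_l)>\ho\}$.

\begin{lemma}[Boundary patches]\label{le:flat}
There is $r=r(d,\ga,c,\ho)\in(0,\ho)$ with the following property. Let $Q'\subset\R^{d-1}$ be a cube of side $r$ with centre in $\tilde\omega_l$, and let $Q:=Q'\times(0,r)$. Then there is a diffeomorphism $\Phi$ from $Q$ onto an open set $D$ such that
\begin{equation}\label{eq:contain}
\{x\mid x'\in Q',\ 0<f_l(x')-x_d<r^\ga\}\subset D\subset\om_l,
\end{equation}
and at every $(x',s)\in Q$,
\begin{equation}\label{eq:phi}
|\nabla\Phi|\ls s^{\ga-1},\qquad |\det\nabla\Phi|\sim s^{\ga-1},\qquad h_l\circ\Phi\sim s^\ga .
\end{equation}
We call $D$ the \emph{boundary patch} over $Q'$.
\end{lemma}

\begin{proof}
We take $r\le\ho/d$, so that the $r$-neighbourhood of $Q'$ lies in $\omega_l$. Fix a smooth function $\varphi$ with integral one and support in the unit ball of $\R^{d-1}$. Put $k(z,s):=s^{1-d}\varphi(z/s)$ and
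\[
m(x',s):=\int k(x'-y',s)f_l(y')\dd y',\qquad (x',s)\in Q.
\]
Then $m$ is smooth, and $m(x',s)\to f_l(x')$ as $s\to0$. The gradient of $k$ in $(z,s)$ is $O(s^{-d})$, vanishes for $|z|>s$, and has integral zero in $z$. Hence, with a constant $K=K(d,c)\ge1$,
\[
|\nabla m(x',s)|=\Big|\int(\nabla k)(x'-y',s)\big(f_l(y')-f_l(x')\big)\dd y'\Big|\le Ks^{\ga-1}.
\]
Define
\[
F(x',s):=m(x',s)-\frac{2K}{\ga}s^\ga,\qquad \Phi(x',s):=\big(x',F(x',s)\big).
\]
Then $|\nabla'F|\le Ks^{\ga-1}$ and $Ks^{\ga-1}\le-\partial_sF\le3Ks^{\ga-1}$. So $\Phi$ is a diffeomorphism onto an open set $D$, and the first two estimates in \eqref{eq:phi} hold because $s<1$. Integrating in $s$ gives
\[
\frac K\ga s^\ga\le f_l(x')-F(x',s)\le\frac{3K}{\ga}s^\ga .
\]
Choose $r$ so small that also $Kr^\ga/\ga\le\ho$. Since $f_l>3\ho$, this ensures $F>0$. Now \eqref{eq:contain} and the last estimate in \eqref{eq:phi} follow.
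\end{proof}

\subsection{Removing the weight}

\begin{lemma}\label{le:weight}
Let $Q=Q'\times(0,r)$ and $0\le b\le\frac12$. Let $w\in H^1_{\mathrm{loc}}(Q)$ be such that $g:=s^bw$ and $s^b\nabla w$ are square integrable. Then $\psi:=g+bA^*g$ belongs to $H^1(Q)$, and for every measurable $U\ge0$,
\begin{equation}\label{eq:weight}
\int_Q|\nabla\psi|^2\le4\int_Q s^{2b}|\nabla w|^2,\qquad \int_Q U|g|^2\le\int_Q(2U+AU)|\psi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $A^*$ is bounded on $L^2(Q)$ and acts only on $s$. So $\psi\in L^2(Q)$, and $A^*$ commutes with $\nabla'$. Moreover $\partial_sA^*g=-g/s$ and $\partial_sg=s^b\partial_sw+bg/s$. Therefore, in the sense of distributions,
\[
\partial_s\psi=s^b\partial_sw,\qquad \nabla'\psi=(1+bA^*)(s^b\nabla'w).
\]
As $\|1+bA^*\|\le2$, this proves $\psi\in H^1(Q)$ and the first inequality.

For almost every $x'$, the function $s^{-b}A^*g$ is locally absolutely continuous on $(0,r]$, vanishes at $s=r$, and has derivative $-s^{-b-1}\psi$. Thus
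\[
b(A^*g)(x',s)=\int_s^r\psi(x',t)\;b\Big(\frac st\Big)^b\frac{\mathrm dt}{t}.
\]
The measure $b(s/t)^b\,\mathrm dt/t$ on $(s,r)$ has mass at most one and is bounded by $\mathrm dt/(2t)$. The Cauchy--Schwarz inequality gives $|bA^*g|^2\le\frac12A^*(|\psi|^2)$, and so
\[
|g|^2=|\psi-bA^*g|^2\le2|\psi|^2+A^*(|\psi|^2).
\]
Multiplying by $U$ and using Tonelli's theorem, we obtain the second inequality.
\end{proof}

\subsection{Bound states on a patch}

\begin{lemma}\label{le:patch}
Let $D\subset\om_l$ be a boundary patch and let $p\in(1,\infty)$ with $p\ge\frac d2$. Then for all measurable $W\ge0$,
\[
n(D,W)\ls1+\Big(\int_D h_l^{-\alpha_p}W^p\Big)^{\frac{d}{2p}}.
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Put $b:=\frac{1-\ga}{2}$ and $U:=s^{2\ga-2}\,(W\circ\Phi)$. For $u\in H^1(D)$ let $w:=u\circ\Phi\in H^1_{\mathrm{loc}}(Q)$. Changing variables and using \eqref{eq:phi}, we find $w\in L^2(Q)$ and
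\[
\int_Q s^{2b}|\nabla w|^2\ls\int_D|\nabla u|^2,\qquad
\int_D W|u|^2\sim\int_Q U|s^bw|^2,\qquad
\int_Q U^p\sim\int_D h_l^{-\alpha_p}W^p .
\]
Lemma \ref{le:weight} now provides a linear map $u\mapsto\psi$ from $H^1(D)$ to $H^1(Q)$ and a constant $C\ls1$ with
\[
\int_D W|u|^2\le C\int_Q(2U+AU)|\psi|^2,\qquad \int_Q|\nabla\psi|^2\le C\int_D|\nabla u|^2 .
\]
Let $\tilde U:=C^2(2U+AU)$. Then $\int_Q\tilde U|\psi|^2\le\int_Q|\nabla\psi|^2$ implies $\int_DW|u|^2\le\int_D|\nabla u|^2$. Taking the preimage of a subspace under a linear map does not increase its codimension. Hence, by \eqref{eq:cube}, \eqref{eq:star} and \eqref{eq:hardy},
\[
n(D,W)\le n(Q,\tilde U)\ls1+\|\tilde U\|_{L^p(Q)}^{\frac d2}\ls1+\|U\|_{L^p(Q)}^{\frac d2}.\qedhere
\]
\end{proof}

\section{Conclusion of Theorem \ref{th:dietze} and Theorem \ref{th:main}}\label{s:concl}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:cover}
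It remains to prove the two lemmas of Section \ref{ss:ingredients}.

\begin{proof}[Proof of Lemma \ref{le:local}]
The required bound holds for cubes contained in $\om$ by \eqref{eq:cube}. It holds for boundary patches by Lemma \ref{le:patch}, since $h\le h_l$. So it suffices to cover $\om$ by $M\ls1$ such sets.

Define $\eps\in(0,r)$ by $(c+1)\eps^\ga=r^\ga$. Taking centres in a maximal $\frac{\eps}{2d}$-separated subset, we cover $\{x\in\om\mid\dist(x,\partial\om)\ge\eps\}$ by $\ls1$ cubes of side $\eps/d$ contained in $\om$. In the same way we cover each $\tilde\omega_l$ by $\ls1$ cubes $Q'$ of side $r$ with centres in $\tilde\omega_l$. We claim that the patches over these cubes cover the rest of $\om$.

Let $x\in\om$ with $\dist(x,\partial\om)<\eps$, and let $y\in\partial\om$ be a nearest point. Choose $l$ for $y$ as in Definition \ref{de:domain}(ii). The segment $[x,y)$ lies in $\om$ and projects into $\tilde\omega_l$. By Definition \ref{de:domain}(i), it does not meet the graph of $f_l$, and it lies below the graph near $y$. So $x$ lies below the graph, and
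\[
0<f_l(x')-x_d\le c|x'-y'|^\ga+|y_d-x_d|<(c+1)\eps^\ga=r^\ga .
\]
By \eqref{eq:contain}, $x$ belongs to one of the patches.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:form}]
Let $Tu:=W^{1/2}u$. For each $\theta>0$ we have $\|Tu\|_{L^2}\le\theta\|u\|_{H^1}$ on a subspace $X\subset H^1(\om)$ of finite codimension. By Fatou's lemma we may take $X$ closed. Bounded functions are dense in $H^1(\om)$, so $X$ has a finite-dimensional complement consisting of bounded functions. As $W\in L^1$, it follows that $T:H^1(\om)\to L^2(\om)$ is bounded. It lies within $\theta$ of an operator of finite rank for every $\theta$, so it is compact.

Consequently $\|Tu\|_{L^2}^2\le\frac12\|u\|_{H^1}^2+C_W\|u\|_{L^2}^2$ for some $C_W$. Otherwise there would be unit vectors $u_k\in H^1(\om)$ with $\|Tu_k\|_{L^2}^2>\frac12$ that tend to zero in $L^2$, hence weakly in $H^1$, contradicting compactness. So the form is closed and bounded from below. Finally, a subspace on which it is negative definite meets a subspace on which it is nonnegative only in $0$. This gives $N(-\Delta^N_\om-W)\le n(\om,W)$.
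\end{proof}

\subsection{Proof of Corollary \ref{co:lq} and Theorem \ref{th:dietze}}
Both follow by comparing norms. For $0\le\theta<1$, integration in $x_d$ shows that $\int_{\om_\partial}h^{-\theta}\le\sum_l\int_{\om_l}h_l^{-\theta}\ls(1-\theta)^{-1}$. Therefore H\"older's inequality and \eqref{eq:star} give
\begin{equation}\label{eq:lq}
\|V\|_{p,\sigma}\ls\|V\|_{L^q(\om)}\qquad\text{if }p>\frac d2\text{ and }0\le\sigma<1-\frac pq .
\end{equation}

\begin{proof}[Proof of Corollary \ref{co:lq}]
The assumption $q>q_*$ says that $\alpha_p<1-\frac pq$ at $p=\frac d2$. By continuity this holds for some $p>\frac d2$, and \eqref{eq:lq} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dietze}]
We have $\alpha=\mu-d\in(0,1]$. Since $d(2d+1)>(d+1)^2$ for $d\ge2$,
\[
\frac{\beta}{\pt}=\frac{2\alpha}{d+1}\Big(1+\frac d\mu\Big)\ge\frac{2\alpha(2d+1)}{(d+1)^2}>\frac{2\alpha}{d}=\frac{\alpha_{d/2}}{d/2}.
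\]
By continuity there is $p=p(d,\ga)\in(\frac d2,\pt)$ with $\alpha_p/p\le\beta/\pt$. As $h\le\sqrt d$ and $|\om|\le1$,
\[
\big\|h^{-\alpha_p/p}V\big\|_{L^p(\om_\partial)}\ls\big\|h^{-\beta/\pt}V\big\|_{L^{\pt}(\om_\partial)}.
\]
Thus $\|V\|_{p,\alpha_p}\ls\|V\|_{\pt,\beta}$, and Theorem \ref{th:main} gives \eqref{eq:dietze}.

If $\ga\ge\frac{2(d-1)}{2d-1}$, then $\mu\le d+\frac12$, and so
\[
\beta\le\frac{(d+\frac12)(d+\frac14)}{d(d+1)}<1.
\]
For $q>\pt/(1-\beta)$, \eqref{eq:lq} gives $\|V\|_{\pt,\beta}\ls\|V\|_{L^q(\om)}$. Finally, $\mu\to d$ as $\ga\to1$, so $\pt\to\frac d2$ and $\beta\to0$.
\end{proof}

\section{Weyl's law (Corollary \ref{co:weyl})}\label{s:weyl}

We use the standard approximation argument, as in \cite{D,FL}. Let $W:=-V$ and abbreviate $\mathcal N(W):=N(-\Delta^N_\om-W)$. Since $h\ge\dist(\cdot,\partial\om)$, the weight in \eqref{eq:norm} is bounded on compact subsets of $\om$. Truncating, cutting off and mollifying $W$ therefore gives $0\le W_k\in C_c(\om)$ with $\|W-W_k\|_{p,\alpha_p}\to0$. (For the convergence of truncations in the Orlicz norm, see \cite[Appendix A]{FL}.) Weyl's law holds for each $W_k$ by Dirichlet--Neumann bracketing on small cubes in $\om$ that cover its support. For $\theta\in(0,1)$, the min-max principle gives
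\begin{align*}
\mathcal N(\lambda W)&\le\mathcal N\big(\lambda W_k/(1-\theta)\big)+\mathcal N\big(\lambda|W-W_k|/\theta\big),\\
\mathcal N(\lambda W)&\ge\mathcal N\big((1-\theta)\lambda W_k\big)-\mathcal N\big(\lambda|W-W_k|/\theta\big).
\end{align*}
By Theorem \ref{th:main}, the error term is $\ls1+(\lambda/\theta)^{d/2}\|W-W_k\|_{p,\alpha_p}^{d/2}$. Divide by $\lambda^{d/2}$ and let $\lambda\to\infty$, then $k\to\infty$, then $\theta\to0$. Since $W_k\to W$ in $L^{d/2}(\om)$, the corollary follows. \qed

\end{document}
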